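\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Compact quantum group actions on Weyl algebras}
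\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every action of a compact quantum group on a Weyl algebra factors through an action of a compact Lie group. The action is not required to preserve a filtration, and no restriction is placed on the quantum group. Rigidity of this kind was known for finite dimensional Hopf algebras, by a theorem of Cuadra, Etingof and Walton whose proof uses reduction modulo primes. Our proof stays in characteristic zero, and combines operator algebras with key polynomials. It also applies to algebras of differential operators, to iterated differential Ore extensions, and to enveloping algebras of solvable Lie algebras. An example shows that compactness cannot be weakened to cosemisimplicity.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Cuadra, Etingof and Walton showed that a finite dimensional Hopf algebra can act on the Weyl algebra $\mathbf A_n(\CC)$ only through a group. They treated semisimple Hopf algebras in \cite[Theorem 4.1]{CEW1}, and the general case, together with algebras of differential operators, in \cite[Theorems 1.1 and 1.2]{CEW2}. The semisimple statement was extended to iterated differential Ore extensions in \cite{LP}, and to filtered quantizations with PI reductions in \cite{EW2}. All of these proofs pass to a characteristic that is large compared with the dimension of the Hopf algebra. \par\smallskip

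The quantum symmetries of noncommutative geometry are the compact quantum groups of Woronowicz \cite{Wo}, and these are usually infinite dimensional. Already a set of four points has an infinite quantum symmetry group \cite{Wa}. For compact quantum groups, rigidity theorems have been obtained for commutative algebras. The case of an algebra generated by a quadratically independent comodule is in \cite{EGMW}. Isometric actions on compact connected manifolds were treated by Goswami and Joardar \cite{GJ}, and arbitrary smooth actions by Goswami \cite{Go}. \par\smallskip

Here we prove the corresponding theorem for the canonical commutation relations. Regard $\mathbf A_n(\CC)$ as the $*$-algebra generated by self-adjoint elements $Q_j,P_j$, $1\le j\le n$, with
$$
[Q_j,Q_k]=[P_j,P_k]=0,\qquad [Q_j,P_k]=\sqrt{-1}\,\delta_{jk}.
$$
Let $K$ be the Hopf $*$-algebra of a compact quantum group. An {\it action} of this quantum group on a $*$-algebra $A$ is a coaction $\rho:A\to A\otimes K$ which is a $*$-homomorphism. It {\it factors through a group action} if $\rho(A)\subset A\otimes K'$ for a commutative Hopf $*$-subalgebra $K'\subset K$. When $A$ is finitely generated, $K'$ may be taken to be the algebra of representative functions on a compact Lie group.

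\begin{theorem}\label{main}
Every action of a compact quantum group on $\mathbf A_n(\CC)$ factors through a group action.
\end{theorem}

The action need not preserve the Bernstein filtration, and the quantum group need not be of Kac type or coamenable. The following consequence can be stated without quantum groups.

\begin{corollary}\label{orth}
Let $a_1,\dots,a_N$ be linearly independent self-adjoint elements which generate $\mathbf A_n(\CC)$. Let $(u_{ij})$ be a unitary $N\times N$ matrix with self-adjoint entries in a unital $C^*$-algebra $C$. If $a_i\mapsto\sum_j a_j\otimes u_{ji}$ extends to an algebra homomorphism $\mathbf A_n(\CC)\to\mathbf A_n(\CC)\otimes C$, then the $u_{ij}$ commute.
\end{corollary}

Three features separate Theorem \ref{main} from the finite dimensional results.
\begin{enumerate}
\item There is no reduction modulo primes. We study instead the leading terms of the elements $\rho(a)$, which are polynomial functions with values in bounded operators. \vspace{3pt}
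\item The Weyl relations enter through a single statement of valuation theory, Theorem \ref{tower}. It shows that suitable associated graded algebras of $\mathbf A_n(\CC)$ are automatically commutative. \vspace{3pt}
\item Positivity is essential. The algebraic analogue of \cite[Theorem 4.1]{CEW1} for infinite dimensional cosemisimple Hopf algebras is false; see Example \ref{twist}.
\end{enumerate}
\smallskip

The same proof covers several other families of algebras.

\begin{theorem}\label{diffop}
Every action of a compact quantum group on one of the following $*$-algebras factors through a group action:
\begin{enumerate}
\item[(i)] an algebra of differential operators, possibly twisted, on a smooth irreducible affine variety $X$ which is defined over $\RR$ and has a real point, with any involution extending complex conjugation of functions;
\item[(ii)] an iterated differential Ore extension $\CC[t_1][t_2;\delta_2]\cdots[t_r;\delta_r]$ with an involution fixing each $t_j$;
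\item[(iii)] the complex enveloping algebra of a finite dimensional solvable real Lie algebra $\g$, with $x^*=-x$ for $x\in\g$.
\end{enumerate}
\end{theorem}

Part (i) applies to operators on half-forms for every such $X$. It applies to $D(X)$ itself if $X$ has a real algebraic volume form. In both cases the involution is the formal adjoint. \par\smallskip

We point out two limits of these results. They concern actions compatible with the involution, so they do not contain the non-semisimple case of \cite{CEW2}. Also, we do not settle the problem for all filtered quantizations, for instance for enveloping algebras of general semisimple Lie algebras; see Remark \ref{open}. \par\smallskip

Some of our arguments have precedents. The induction on the order of Taylor coefficients in Proposition \ref{harmonic} is modeled on the higher order commutativity arguments of \cite{GJ,Go}. Lemma \ref{division} adapts MacLane's key polynomials \cite{Ma}. A commutativity theorem for valuations on $\mathbf A_1(\RR)$ with residue field $\RR$ was proved by Vuk\v si\'c \cite{Vu}. Lemma \ref{finite} was suggested by the theory of group-like projections \cite{LVD}. \par\smallskip

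Section \ref{prelim} fixes notation and collects lemmas on operator algebras and degree functions. Section \ref{towersec} contains the theorem on Ore extensions, which involves no quantum groups. The results stated above are proved in Section \ref{proofmain}.

\section{Preliminary results}\label{prelim}

All algebras are unital, and $\otimes$ is the algebraic tensor product. The following notation is in force in this section and in Section \ref{proofmain}. \medskip

\noindent $\bullet$ $A$ is a {\it real filtered quantization}. By this we mean a $*$-algebra with an exhaustive $*$-stable filtration $F_0A\subset F_1A\subset\cdots$ such that $\OO:=\gr A=\bigoplus_n\OO_n$ is a finitely generated commutative domain whose $*$-characters are Zariski dense. We call these characters {\it real points}. \smallskip

\noindent $\bullet$ For $X\in\OO\otimes N$ and a real point $p$, we write $X(p)\in N$ for the value of $X$ at $p$. By density, $X=0$ if all of its values vanish. \smallskip

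\noindent $\bullet$ $K$ is the Hopf $*$-algebra of a compact quantum group, with coproduct $\Delta$, counit $\varepsilon$, antipode $S$ and Haar state $h$. \smallskip

\noindent $\bullet$ $\rho:A\to A\otimes K$ is an {\it inner faithful} action, that is, its matrix coefficients generate $K$. This is no loss of generality, since the matrix coefficients of any action generate a Hopf $*$-subalgebra of the same kind. Since $A$ is finitely generated, finitely many coefficients generate $K$. \smallskip

\noindent $\bullet$ $M$ is the von Neumann algebra generated by $K$ in the GNS representation of $h$, and $Z$ is its center. An element of $M$ commuting with $K$ lies in $Z$.

\subsection{Compact quantum groups}\label{cqg}

We recall the facts that we need; see \cite[Chapter 1]{NT}. Every finite dimensional $K$-comodule has an inner product for which, in any orthonormal basis $(a_i)$, the coaction is $a_i\mapsto\sum_j a_j\otimes u_{ji}$ with $(u_{ij})$ unitary. Let $u^\alpha$ run over the irreducible unitary matrices so obtained, up to equivalence. Their entries form a basis of $K$. We write $K=\bigoplus_\alpha K_\alpha$, where $K_\alpha$ is spanned by the entries of $u^\alpha$. The orthogonality relations are
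\begin{equation}\label{schur}
h\big(u^\alpha_{ij}(u^\beta_{kl})^*\big)=\delta_{\alpha\beta}\,\delta_{ik}\,\Lambda^\alpha_{jl},
\end{equation}
with $\Lambda^\alpha$ positive definite. The algebra $K$ embeds in $M$. The coproduct extends to a normal $*$-homomorphism $M\to M\bar\otimes M$, and $h$ extends to a faithful normal state on $M$ which is left and right invariant.

\begin{lemma}\label{legs}
If $Y\in Z\otimes K$ commutes with $\Delta(K)$, then $Y\in Z\otimes(Z\cap K)$.
\end{lemma}

\begin{proof}
The element $Y$ also commutes with $K\otimes1$. Hence it commutes with $1\otimes k=\sum(S(k_{(1)})\otimes1)\Delta(k_{(2)})$ for every $k\in K$.
\end{proof}

\subsection{Real points and the Rees algebra}

Let $\R=\bigoplus_{n\ge0}(F_nA)\hbar^n\subset A[\hbar]$ be the Rees algebra, with $\hbar^*=\hbar$. It is a Noetherian domain, and $\R/\hbar\R=\OO$. We view real points as characters of $\R$.

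\begin{lemma}\label{points}
\textnormal{(i)} There is a set $U$ of real points, diffeomorphic to a ball, on which every nonzero element of $\OO$ is nonzero almost everywhere.

\textnormal{(ii)} If $\m\subset\R$ is the kernel of a real point, then $\bigcap_j\m^j=0$.
\end{lemma}

\begin{proof}
(i) By density there is a smooth real point. Near it the real points form an analytic manifold, and a nonzero element of $\OO$ has a nonzero Taylor series there. Take for $U$ a small ball.

(ii) The ideal $\m$ is generated by the central element $\hbar$ and finitely many elements which are central modulo $\hbar$. In a Noetherian ring, an ideal with a centralizing sequence of generators has the Artin--Rees property \cite[Section 4.2]{MR}: for each right ideal $I$ there is $j$ with $I\cap\m^j\subset I\m$. For $x\in\bigcap_j\m^j$ and $I=x\R$, this gives $x(1-m)=0$ with $m\in\m$. So $x=0$.
\end{proof}

\subsection{Auxiliary results on operator algebras}

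The first lemma is a classical special case of the Kleinecke--Shirokov theorem \cite{Kl}.

\begin{lemma}\label{KS}
Let $x$ and $y=y^*$ be elements of a $C^*$-algebra. If $[y,[y,x]]=0$, then $[y,x]=0$.
\end{lemma}

\begin{proof}
For $\tau\in\sqrt{-1}\,\RR$, the element $e^{\tau y}xe^{-\tau y}=x+\tau[y,x]$ has norm $\|x\|$. Let $|\tau|\to\infty$.
\end{proof}

\begin{lemma}\label{average}
Let $y=y^*$, $c_1,\dots,c_N$ and $\eta$ be elements of a von Neumann algebra. Suppose that $c_1=y$, that every $c_i$ commutes with $y$, and that for some scalar $\lambda$,
$$
\sum_i c_ic_i^*=\lambda,\qquad \sum_i c_i\eta c_i^*=\lambda\eta.
$$
Then $[y,\eta]=0$.
\end{lemma}

\begin{proof}
If $\lambda=0$, then $y=0$. So we may rescale and take $\lambda=1$. Fix $s\ne t$ in $[-1,1]$. Let $E,E'$ be the spectral projections of $y$ for the $\epsilon$-neighborhoods of $s,t$, and put $\xi=E\eta E'$. Then
$$
\xi-y\xi y=\sum_{i\ge2}(Ec_i)\,\xi\,(E'c_i)^*.
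$$
The left side has norm at least $(1-st-2\epsilon)\|\xi\|$. Since $\sum_{i\ge2}c_ic_i^*=1-y^2$, the right side has norm at most
$$
(1-s^2+2\epsilon)^{1/2}(1-t^2+2\epsilon)^{1/2}\|\xi\|.
$$
Now $(1-st)^2-(1-s^2)(1-t^2)=(s-t)^2>0$. Thus $\xi=0$ for small $\epsilon$. By compactness, $E\eta E'=0$ whenever $E,E'$ are the spectral projections of disjoint compact sets. An open set is an increasing union of compact sets, so $\eta$ commutes with the spectral projection of every closed set. Hence it commutes with $y$.
\end{proof}

For $z\in\OO\otimes Z$, let $\supp z$ be the smallest projection $q\in Z$ with $zq=z$. If $z=\sum_i f_i\otimes y_i$ with the $f_i$ linearly independent, then $\supp z$ is the join of the supports of the $y_i$.

\begin{lemma}\label{support}
Let $z,z'\in\OO\otimes Z$ and $X\in\OO\otimes M$. Then:
\begin{enumerate}
\item[(i)] $zX=0$ if and only if $(\supp z)X=0$;
\item[(ii)] $\supp(zz')=(\supp z)(\supp z')$;
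\item[(iii)] $z(p)$ has support $\supp z$ for almost all $p\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $z$ as above, and $X=\sum_j g_j\otimes x_j$ with the $g_j$ linearly independent. Suppose that $zX=0$. In an irreducible representation of the $C^*$-algebra $M$, the element $z$ becomes an element of the domain $\OO$. So either all $y_i$ or all $x_j$ act by zero. Hence $y_ix_j=0$ for all $i,j$, which gives $(\supp z)X=0$. The converse is clear.

(ii) Apply (i) twice to $zz'q$, for a projection $q\in Z$.

(iii) Write $Z=L^\infty(T)$ for a probability space $T$. For almost all $t$ in the support of $z$, the element $\sum_i y_i(t)f_i$ of $\OO$ is nonzero. Now use Lemma \ref{points}(i) and Fubini's theorem.
\end{proof}

\subsection{Degree functions}

A {\it degree function} on a $*$-algebra $B$ is a map $w:B\to\ZZ\cup\{-\infty\}$ which is $-\infty$ exactly at $0$, vanishes on $\CC^\times$, and satisfies
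$$
w(a+b)\le\max(w(a),w(b)),\quad w(ab)\le w(a)+w(b),\quad w(a^*)=w(a).
$$
It defines a filtration of $B$, and hence a graded $*$-algebra $\gr_wB$. The {\it symbol} $\sigma_w(a)$ of $a\ne0$ is its class in degree $w(a)$; we put $\sigma_w(0)=0$. We call $w$ {\it admissible} if:
\begin{enumerate}
\item[(A1)] a self-adjoint homogeneous element $\alpha\in\gr_wB$ for which $\ad\alpha$ is locally nilpotent is central;
\item[(A2)] a nonzero central homogeneous element of $\gr_wB$ is not a zero divisor.
\end{enumerate}

We will use the following observation several times. Write $a=a'+\sqrt{-1}\,a''$ with $a',a''$ self-adjoint. Then $w(a'),w(a'')\le w(a)$, and the classes of $a',a''$ in degree $w(a)$ are the real and imaginary parts of $\sigma_w(a)$. So questions about centrality of symbols reduce to self-adjoint elements.

\begin{lemma}\label{localize}
Let $w$ be an admissible degree function on a $*$-domain $B$. Let $\Sigma\subset B$ be a $*$-stable Ore set of nonzero elements with central symbols. Then $w(s^{-1}a):=w(a)-w(s)$ is an admissible degree function on $\Sigma^{-1}B$, and
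$$
\gr_w(\Sigma^{-1}B)=(\gr_wB)[\sigma_w(\Sigma)^{-1}].
$$
\end{lemma}

\begin{proof}
By (A2), $w(sa)=w(as)=w(s)+w(a)$ for $s\in\Sigma$ and $a\in B$. If $bs\in\Sigma$ with $s\in\Sigma$, then $\sigma_w(b)\sigma_w(s)$ is central, so $\sigma_w(b)$ is central too. Passing to common denominators, we see that the formula is well defined and gives a degree function. The symbol of $s^{-1}a$ is $\sigma_w(s)^{-1}\sigma_w(a)$, which identifies the associated graded algebra. Each of its homogeneous elements is moved into $\gr_wB$ by multiplying by a central self-adjoint unit $\sigma_w(s^*s)$. Hence (A1) and (A2) persist.
\end{proof}

\section{Degree functions on iterated differential Ore extensions}\label{towersec}

This section is purely algebraic. We say that a $*$-domain $A$ is {\it of solvable type} if it satisfies the following condition.

\begin{hypothesis}\label{solvable}
There is a commutative $*$-subalgebra $A_0\subset A$ such that $\ad a$ is locally nilpotent on $A$ for every $a\in A_0$. Thus $A_0\setminus\{0\}$ is an Ore set. The localization of $A$ at this set is an iterated differential Ore extension
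$$
L[t_1;\delta_1]\cdots[t_r;\delta_r],\qquad L=\Frac(A_0),\quad t_j^*=t_j.
$$
\end{hypothesis}

\begin{theorem}\label{tower}
Let $A$ be of solvable type, and let $w$ be an admissible degree function on $A$. Then $\gr_wA$ is commutative.
\end{theorem}

We prepare the proof with two lemmas. In both of them, $B$ is a $*$-algebra with an admissible degree function $w$, and $\sigma=\sigma_w$. Given $0\ne\psi\in B$, put
$$
\mathcal N(\psi)=\big\{f\in B:\ w((\ad\psi)^kf)-k\,w(\psi)\to-\infty\ \text{ as }k\to\infty\big\}.
$$

\begin{lemma}\label{small}
\textnormal{(i)} $\mathcal N(\psi)$ is a subalgebra of $B$, and it contains every $f$ with $[\psi,f]\in\mathcal N(\psi)$.

\textnormal{(ii)} If $\psi=\psi^*$ and $\mathcal N(\psi)=B$, then $\sigma(\psi)$ is central in $\gr_wB$.
\end{lemma}

\begin{proof}
(i) The first claim follows from the Leibniz formula for $(\ad\psi)^k(fg)$, and the second from the definition.

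(ii) The element $(\ad\sigma(\psi))^k\sigma(f)$ is the class of $(\ad\psi)^kf$ in degree $w(f)+k\,w(\psi)$. It vanishes for large $k$, so (A1) applies.
\end{proof}

\begin{lemma}\label{division}
Let $B=D[t_1;\delta_1]\cdots[t_r;\delta_r]$, where $D$ is a $*$-stable division algebra and $t_j^*=t_j$. If every element of $D$ has central symbol in $\gr_wB$, then so does every element of $D[t_1;\delta_1]$.
\end{lemma}

\begin{proof}
Write $t=t_1$ and $D[t]=D[t_1;\delta_1]$. The involution preserves $D[t]$ and the degree in $t$. We use induction on this degree. Let $m\ge1$, and suppose that all elements of
$$
V:=\{u\in D[t]:\ \deg_tu<m\}
$$
have central symbols. Let $\psi\in D[t]$ have degree $m$ in $t$. We may assume that $\psi=\psi^*$. Put $d=w(\psi)$. By (A2), $\sigma(u\psi)=\sigma(u)\sigma(\psi)$ for $u\in V$. There are two cases. \par\smallskip

Suppose first that $w(u_1\psi+u_0)<\max(w(u_1\psi),w(u_0))$ for some $u_0,u_1\in V$. Then $u_1\ne0$ and $\sigma(u_1)\sigma(\psi)=-\sigma(u_0)$. Since $\sigma(u_0)$ and $\sigma(u_1)$ are central and $\sigma(u_1)$ is not a zero divisor, $\sigma(\psi)$ is central. \par\smallskip

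In the remaining case,
\begin{equation}\label{nocancel}
w(u_1\psi+u_0)=\max\big(w(u_1)+d,\ w(u_0)\big)\qquad\text{for all }u_0,u_1\in V.
\end{equation}
By division with remainder, each $f\in D[t]$ has a unique expansion $f=\sum_k u_k\psi^k$ with $u_k\in V$. Define
$$
\nu(f)=\max_k\big(w(u_k)+kd\big),
$$
so that $\nu\ge w$. Let $u\in V$. The commutator $[\psi,u]$ has degree less than $2m$ in $t$, so it equals $u_1\psi+u_0$ with $u_0,u_1\in V$. Also $w([\psi,u])\le w(u)+d-1$, because $\sigma(u)$ is central. By \eqref{nocancel}, $\nu([\psi,u])\le w(u)+d-1$. As $[\psi,u\psi^k]=[\psi,u]\psi^k$, we obtain
$$
\nu([\psi,f])\le\nu(f)+d-1\qquad\text{for all }f\in D[t].
$$
Iterating this inequality shows that $D[t]\subset\mathcal N(\psi)$.

For $j\ge2$, the element $[\psi,t_j]$ lies in the subalgebra generated by $D$ and $t_1,\dots,t_{j-1}$. By Lemma \ref{small}(i), $\mathcal N(\psi)$ contains $t_2,t_3,\dots,t_r$ in turn. So $\mathcal N(\psi)=B$, and $\sigma(\psi)$ is central by Lemma \ref{small}(ii).
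\end{proof}

\noindent{\it Proof of Theorem \ref{tower}.}
By Lemma \ref{small}(ii), the self-adjoint elements of $A_0$ have central symbols. Hence all elements of $A_0$ do. By Lemma \ref{localize}, $w$ extends admissibly to $L[t_1;\delta_1]\cdots[t_r;\delta_r]$, and the elements of $L$ have central symbols.

Let $D_j$ be the division algebra of fractions of $L[t_1;\delta_1]\cdots[t_j;\delta_j]$, and put
$$
B_j=D_j[t_{j+1};\delta_{j+1}]\cdots[t_r;\delta_r].
$$
Derivations extend to Ore localizations. Thus $B_j$ is well defined, and $B_{j+1}$ is the localization of $B_j$ at the nonzero elements of $D_j[t_{j+1};\delta_{j+1}]$.

Suppose that $w$ has been extended admissibly to $B_j$, and that the elements of $D_j$ have central symbols. Lemmas \ref{division} and \ref{localize} give the same statement for $j+1$. For $j=r$ we conclude that $\gr_wD_r$ is commutative, and this algebra contains $\gr_wA$. \qed

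\section{Proof of Theorems \ref{main} and \ref{diffop}}\label{proofmain}

Return to the notation of Section \ref{prelim}. Both theorems are special cases of the following one.

\begin{theorem}\label{general}
If the real filtered quantization $A$ is of solvable type, then $K$ is commutative.
\end{theorem}

\subsection{Structure of the proof}

The leading terms of the elements $\rho(a)$ span a subalgebra $G$ of $\OO\otimes K$. We aim to show that $G\subset\OO\otimes Z$; the commutativity of $K$ then follows quickly. The argument has three steps. \par\smallskip

1. In Proposition \ref{harmonic} we show that a leading term which commutes with the other leading terms takes its values in $Z$. This step uses the unitarity of comodules. \par\smallskip

2. Central elements of $G$ may be zero divisors, so Theorem \ref{tower} does not apply to $G$. We therefore cut $M$ down along a maximal filter of supports of such elements. By step 1, the resulting degree function on $A$ is admissible, and Theorem \ref{tower} then shows that all leading terms become central along the filter (Proposition \ref{maximal}). \par\smallskip

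3. In Proposition \ref{complement} we show that the supports used in step 2 are closed under taking complements. The maximal filters therefore cover all of $M$, and a compactness argument gives $G\subset\OO\otimes Z$.

\subsection{Symbols along a filter}

By a {\it filter} we mean a nonempty set $\F$ of nonzero projections in $Z$ which is closed under products. Put
$$
M_\F=M/\{x\in M:\ xq=0\text{ for some }q\in\F\}.
$$
This is a $*$-algebra. A finite set of identities holds in $M_\F$ exactly when it holds in $Mq$ for some $q\in\F$. In particular, Lemmas \ref{KS} and \ref{average} hold in $M_\F$. By evaluation at real points, Lemma \ref{KS} also holds in $\OO\otimes M_\F$.

Let $\rho_\F:A\to A\otimes M_\F$ be the map induced by $\rho$. It is injective. Indeed, if $\sum a_{(0)}\otimes a_{(1)}q=0$ with $q\ne0$, then $a\otimes q=\sum a_{(0)}\otimes S(a_{(1)})a_{(2)}q=0$. We define: \medskip

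\noindent $\bullet$ $w_\F(a)$, for $a\ne0$, as the least $n$ with $\rho_\F(a)\in F_nA\otimes M_\F$; \smallskip

\noindent $\bullet$ $\sigma_\F(a)\in\OO_n\otimes M_\F$ as the class of $\rho_\F(a)$, where $n=w_\F(a)$; and \smallskip

\noindent $\bullet$ $G_\F\subset\OO\otimes M_\F$ as the span of all $\sigma_\F(a)$. \medskip

\noindent Then $w_\F$ is a degree function with nonnegative values on $A\setminus\{0\}$, and $G_\F$ is its associated graded algebra. For $\F=\{q\}$ we write $w_q$ and $\sigma_q$, and identify $M_\F$ with $Mq$. For $q=1$ we write $w$, $\sigma$ and $G$. Note that $w_\F(a)=\min_{q\in\F}w_q(a)$.

The inequality $w(a)\le n$ says that the subcomodule generated by $a$ lies in $F_nA$. So $\{a:w(a)\le n\}$ is a subcomodule, and coassociativity gives
\begin{equation}\label{coideal}
G\subset\OO\otimes K,\qquad(\id\otimes\Delta)G\subset G\otimes K.
\end{equation}

\subsection{Central symbols take central values}

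\begin{proposition}\label{harmonic}
Let $\F$ be a filter, and let $0\ne b=b^*\in A$. Suppose that $w_\F(b)=w(b)$, and that $\sigma_\F(b)$ is central in $G_\F$. Then $\sigma(b)q\in\OO\otimes Z$ for some $q\in\F$.
\end{proposition}

\begin{proof}
Let $\R_\F=\bigoplus_{k\ge0}\{a:w_\F(a)\le k\}\hbar^k$. The map $\rho_\F$ extends $\hbar$-linearly to a $*$-homomorphism
$$
\pi:\R_\F\to\R\otimes M_\F.
$$
Fix a real point $p$, with kernel $\m\subset\R$. Let $\iota=(p\otimes\id)\pi:\R_\F\to M_\F$. This is a $*$-homomorphism which kills $\hbar\R_\F$. Put $n=w(b)$, $\beta=b\hbar^n$ and $y=\iota(\beta)$. Thus $y$ is self-adjoint, and it is the image of $\sigma(b)(p)$ in $M_\F$. The centrality assumption means that
\begin{equation}\label{beta}
[\beta,\R_\F]\subset\hbar\R_\F.
\end{equation}
We claim that for every $j\ge1$,
\begin{equation}\label{order}
[1\otimes y,\pi(x)]\in\m^j\otimes M_\F\qquad\text{for all }x\in\R_\F.
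\end{equation}
For $j=1$, this says that $y$ commutes with $\iota(x)$, which follows from \eqref{beta}.

Assume \eqref{order} for some $j$. Let $\varphi$ be a linear functional on $\R$ which vanishes on $\m^{j+1}$, and set
$$
\partial(x)=\big[y,(\varphi\otimes\id)\pi(x)\big]=(\varphi\otimes\id)[1\otimes y,\pi(x)].
$$
It suffices to prove that $\partial=0$ for every such $\varphi$. The algebra $\R$ acts on $\m^j/\m^{j+1}$ through $p$ on both sides, and $\hbar\in\m$. So \eqref{order} gives
$$
\partial(xx')=\partial(x)\iota(x')+\iota(x)\partial(x'),\qquad\partial(\hbar x)=0.
$$
Put $\eta=\partial(\beta)$. Applying $\partial$ to \eqref{beta}, we get
\begin{equation}\label{eta}
[\eta,\iota(x)]+[y,\partial(x)]=0\qquad\text{for all }x\in\R_\F.
\end{equation}

Let $a_1,\dots,a_N$ be an orthonormal basis of the subcomodule generated by $b$. After rescaling the inner product we may take $a_1=b$. Write $\rho(a_i)=\sum_k a_k\otimes u_{ki}$. This subcomodule lies in $F_nA$. Hence $\alpha_i:=a_i\hbar^n$ belongs to both $\R$ and $\R_\F$. Put
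$$
c_i=\iota(\alpha_i)=\sum_k p(\alpha_k)u_{ki}.
$$
The $c_i$ commute with $y$, and $c_1=y$. Since $\sum_i u_{ki}u_{li}^*=\delta_{kl}$, the two sums
$$
\sum_i c_ic_i^*=\sum_k|p(\alpha_k)|^2=:\lambda,\qquad
\sum_i c_i\,(\varphi\otimes\id)\pi(\alpha_i^*)=\sum_k p(\alpha_k)\varphi(\alpha_k^*)
$$
are scalars. Commuting the second with $y$ gives $\sum_i c_i\partial(\alpha_i^*)=0$. Now take $x=\alpha_i^*$ in \eqref{eta}, multiply on the left by $c_i$, and sum over $i$. We obtain
$$
\sum_i c_i\eta c_i^*-\lambda\eta=-\Big[y,\sum_i c_i\partial(\alpha_i^*)\Big]=0.
$$
By Lemma \ref{average}, $[y,\eta]=0$. But $\eta$ is itself a commutator with $y$, so $\eta=0$ by Lemma \ref{KS}. Then \eqref{eta} gives $[y,\partial(x)]=0$, and Lemma \ref{KS} again gives $\partial(x)=0$. This proves \eqref{order}. \par\smallskip

By Lemma \ref{points}(ii), $y$ commutes in $M_\F$ with all matrix coefficients of $\rho$. Finitely many of them generate $K$. Hence $\sigma(b)(p)\,q\in Z$ for some $q\in\F$. The values of $\sigma(b)$ span a finite dimensional space, so one $q$ serves for all $p$.
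\end{proof}

\subsection{Maximal filters}

Call a projection $q\in Z$ {\it visible} if $q=\supp\sigma(s)$ for some $s\in A$ with $\sigma(s)\in\OO\otimes Z$. Both $0$ and $1$ are visible. By Lemma \ref{support}(ii), we may replace $s$ by $s^*s$ and so take it to be self-adjoint. The same lemma shows that a product of visible projections is visible.

The point of this notion is that a symbol on a visible part of $M$ can be promoted to a symbol on all of $M$.

\begin{lemma}\label{promote}
Let $q=\supp\sigma(s)\ne0$ be visible, and let $0\ne a\in A$. For large $N$,
$$
\sigma(s^Nas^N)=\sigma(s)^{2N}\sigma_q(a).
$$
\end{lemma}

\begin{proof}
The right side is nonzero by Lemma \ref{support}(i). So it is the leading term of $q\rho(s^Nas^N)$, which has degree $2Nw(s)+w_q(a)$. On the other hand, $(1-q)\rho(s)$ has degree at most $w(s)-1$. Hence $(1-q)\rho(s^Nas^N)$ has degree at most $2N(w(s)-1)+w(a)$, which is smaller for large $N$.
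\end{proof}

A {\it maximal filter} will mean a filter which is maximal among those consisting of visible projections. By Zorn's lemma, every filter of visible projections lies in a maximal one.

\begin{lemma}\label{admissible}
Let $\F$ be a maximal filter.
\begin{enumerate}
\item[(i)] If $a\ne0$ and $\sigma_\F(a)$ is central in $G_\F$, then there is $q\in\F$ with $w_q(a)=w_\F(a)$ and $\sigma_q(a)\in\OO\otimes Z$.
\item[(ii)] The degree function $w_\F$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The assertion is that $\sigma_\F(a)$ lies in the image of $\OO\otimes Z$. So we may assume that $a=a^*$. Choose $q\in\F$ with $w_q(a)=w_\F(a)$. Then
\begin{equation}\label{survive}
\sigma_q(a)q'\ne0\qquad\text{for all }q'\in\F.
\end{equation}
Write $q=\supp\sigma(s)$ with $s=s^*$, and let $b=s^Nas^N$ be as in Lemma \ref{promote}. By \eqref{survive} and Lemma \ref{support}(i), $\sigma(b)$ has nonzero image in $\OO\otimes M_\F$. Thus $w_\F(b)=w(b)$, and $\sigma_\F(b)=\sigma(s)^{2N}\sigma_\F(a)$ is central in $G_\F$.

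Proposition \ref{harmonic} gives $q'\in\F$ with $\sigma(b)q'\in\OO\otimes Z$. So $\sigma(s)^{2N}$ kills the commutator of $\sigma_q(a)q'$ with any element of $M$. By Lemma \ref{support}(i), these commutators vanish. Hence $qq'$ has the required properties. \par\smallskip

(ii) Condition (A1) follows from Lemma \ref{KS} in $\OO\otimes M_\F$. For (A2), let $\sigma_\F(a)\ne0$ be central, and take $q$ as in (i). The projection $e=\supp\sigma_q(a)$ is visible, by Lemmas \ref{promote} and \ref{support}(ii). By \eqref{survive}, $eq'\ne0$ for all $q'\in\F$. Maximality forces $e\in\F$. Now Lemma \ref{support}(i) shows that $\sigma_\F(a)$ is not a zero divisor in $\OO\otimes M_\F$.
\end{proof}

From now on we assume that $A$ is of solvable type.

\begin{proposition}\label{maximal}
Let $\F$ be a maximal filter, and let $X\in G$. Then $Xq\in\OO\otimes Z$ for some $q\in\F$.
\end{proposition}

\begin{proof}
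We may assume that $X=\sigma(a)$ with $a\ne0$. By Lemma \ref{admissible}(ii) and Theorem \ref{tower}, $G_\F$ is commutative. So Lemma \ref{admissible}(i) applies to $a$. For the projection $q$ that it provides, $Xq$ is either $\sigma_q(a)$ or $0$.
\end{proof}

\subsection{Complements of visible projections}

A priori, a visible projection lies only in the completion $M$. We first show that it lies in $K$.

\begin{lemma}\label{finite}
Every visible projection $e$ belongs to $K$.
\end{lemma}

\begin{proof}
Write $e=\supp\sigma(s)$ with $s=s^*$. By Lemma \ref{support}(iii), there is a real point $p$ such that $y=\sigma(s)(p)\in Z\cap K$ has support $e$. By \eqref{coideal},
$$
\Delta(y)=\sum_i X_i(p)\otimes k_i,\qquad X_i\in G,\ k_i\in K.
$$
By Proposition \ref{maximal}, there is a nonzero projection $q\in Z$ such that every $X_i(p)q$ lies in $Z$. Among all such projections, visible or not, choose one for which the span of the $X_i(p)q$ has the least dimension. Let $d_1,\dots,d_m$ be a basis of this span. By minimality, every nonzero linear combination of the $d_j$ has support $q$. Write
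$$
Y:=\Delta(y)(q\otimes1)=\sum_j d_j\otimes l_j,\qquad l_j\in K.
$$
Since $y$ and $q$ are central, $Y$ commutes with $\Delta(K)$. By Lemma \ref{legs}, each $l_j$ lies in $Z$.

Let $f$ be the join of the supports of the $l_j$. Write $Z=L^\infty(T)$. For almost all $t$ in the support of $f$, the element $\sum_j l_j(t)d_j$ has support $q$. So $Y$ has support $q\otimes f$. As $\Delta$ is normal, $\Delta(y)$ has support $\Delta(e)$. Therefore
$$
\Delta(e)(q\otimes1)=q\otimes f.
$$
Let $\omega$ be the normal state $x\mapsto h(qx)/h(q)$, and let $\Phi=(\omega\otimes\id)\Delta$. Then $\Phi$ is unital and completely positive, $h\circ\Phi=h$, and $\Phi(e)=f$.

Equip $M$ with the norm $\|x\|_2=h(xx^*)^{1/2}$. The subspaces $K_\alpha$ are mutually orthogonal, and their sum is dense. By the Kadison--Schwarz inequality, $\Phi$ is a contraction for this norm. Since $e$ and $f$ are projections,
\begin{equation}\label{isometry}
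\|\Phi(e)\|_2^2=h(f)=h(e)=\|e\|_2^2.
\end{equation}
We have $\Phi(u^\alpha_{ij})=\sum_k\omega(u^\alpha_{ik})u^\alpha_{kj}$. So $\Phi$ preserves $K_\alpha$, and by \eqref{schur} its norm there equals the operator norm of the scalar matrix $\omega(u^\alpha)$.

Choose $k\in K$ with $\|k-q/h(q)\|_2\le1/2$. The functional $x\mapsto\omega(x)-h(kx)$ on $M$ has norm at most $1/2$, and $x\mapsto h(kx)$ vanishes on all but finitely many $K_\alpha$. As $u^\alpha$ is unitary, $\|\omega(u^\alpha)\|\le1/2$ for all but finitely many $\alpha$. By \eqref{isometry}, $e$ has zero component in each such $K_\alpha$. Thus $e\in K$.
\end{proof}

\begin{proposition}\label{complement}
If $e$ is visible, then so is $1-e$.
\end{proposition}

\begin{proof}
We may assume that $e\ne1$. Write $e=\supp z$, with $z=z^*\in G\cap(\OO\otimes Z)$. By Lemma \ref{finite}, there is a finite sum $C$ of subspaces $K_\alpha$ which contains $1$ and $e$. Let $\Pi:M\to C$ be the orthogonal projection. On $K$ we have $\Pi=(\id\otimes\varepsilon\Pi)\Delta$. So \eqref{coideal} shows that
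$$
W:=(\id\otimes\Pi)G\subset G.
$$
In the same way, $(\id\otimes h)G$ is contained in the $*$-subalgebra
$$
R:=\{f\in\OO:\ f\otimes1\in G\}.
$$

Let $E=\Frac(\OO)$, and choose $g_1,\dots,g_m\in W$ which form a basis of the $E$-span $EW\subset E\otimes C$. For almost all $p\in U$, the vectors $g_i(p)$ form a basis of $\{g(p):g\in W\}$, and $z(p)$ has support $e$. For such $p$, the projection $e$ is a $\|\cdot\|_2$-limit of polynomials in $z(p)$. These polynomials are values at $p$ of elements of $G$. Applying $\Pi$, we see that $e$ lies in the span of the $g_i(p)$. Hence $e\wedge g_1\wedge\dots\wedge g_m$ vanishes almost everywhere on $U$, and so it is zero. This proves that $e\in EW$, and therefore $1-e\in EW$.

It remains to replace the coefficients in $E$ by coefficients in $\Frac(R)$. Consider the Hermitian form
$$
\langle X,X'\rangle=(\id\otimes h)(X^*X')
$$
on $E\otimes K$. On $G$ it takes values in $R$. It is anisotropic, as one sees by clearing denominators and evaluating at real points.

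Let $\mathcal V=\{X\in EW:zX=0\}$. By anisotropy, $\sum_i\mu_ig_i$ lies in $\mathcal V$ if and only if $\sum_i\mu_i\langle zg_j,zg_i\rangle=0$ for all $j$. These equations have coefficients in $R$. So $\mathcal V$ has an $E$-basis $v_1,\dots,v_l$ contained in $G$. By Lemma \ref{support}(i), $ev_j=0$ for each $j$.

Since $1-e\in\mathcal V$, we may write $1-e=\sum_i\mu_iv_i$. Then
$$
\sum_i\mu_i\langle v_j,v_i\rangle=\langle v_j,1-e\rangle=\langle v_j,1\rangle\in R\qquad(1\le j\le l).
$$
The Gram matrix is invertible and has entries in $R$, so $\mu_i\in\Frac(R)$. Hence $f\otimes(1-e)\in G$ for some nonzero $f\in R$. As $G$ is graded, we may replace $f$ by one of its nonzero homogeneous components. Then $f\otimes(1-e)$ is a symbol with support $1-e$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

By Proposition \ref{complement}, the visible projections form a Boolean algebra. Fix $X\in G$, and let $\mathcal I$ be the set of visible $q$ with $Xq\in\OO\otimes Z$. This set contains $0$ and is closed under joins. If $1\notin\mathcal I$, then $\{1-q:q\in\mathcal I\}$ is a filter of visible projections. Let $\F$ be a maximal filter containing it. By Proposition \ref{maximal}, $\F$ contains some $q\in\mathcal I$. It also contains $1-q$, which is impossible. So $1\in\mathcal I$, and we have shown that
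$$
G\subset\OO\otimes Z.
$$

Now let $V\subset A$ be an irreducible subcomodule, with basis $(a_i)$ and $\rho(a_i)=\sum_j a_j\otimes u_{ji}$. Let $n$ be least with $V\subset F_nA$, and let $\bar a_j$ be the class of $a_j$ in $\OO_n$. Choose a real point $p$ at which some $\bar a_j$ is nonzero. The elements
$$
c_i=\sum_j\bar a_j(p)u_{ji}
$$
are values of elements of $G$, so they lie in $Z$. They are linearly independent, because the $u_{ji}$ are. Moreover, $\Delta(c_i)=\sum_j c_j\otimes u_{ji}$ commutes with $\Delta(K)$. By Lemma \ref{legs}, every $u_{ji}$ is central. As $V$ varies, these elements generate $K$. Hence $K$ is commutative. \qed

\begin{remark}\label{open}
Hypothesis \ref{solvable} was used only in Proposition \ref{maximal}, to show that $G_\F$ is commutative for each maximal filter $\F$. So Theorem \ref{general} extends to every real filtered quantization for which this commutativity can be proved. We do not know whether it always holds.
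\end{remark}

\subsection{Proof of Theorems \ref{main} and \ref{diffop}}

We check that each algebra is a real filtered quantization of solvable type. \par\smallskip

Consider first an Ore extension as in Theorem \ref{diffop}(ii). Give $t_1,\dots,t_r$ positive weights $d_1,\dots,d_r$, chosen successively so that $\delta_j(t_i)$ has weight less than $d_i+d_j$ for $i<j$. The filtration by weight is $*$-stable. Its associated graded algebra is a polynomial algebra on self-adjoint generators, so the real points are dense. Hypothesis \ref{solvable} holds with $A_0=\CC$. \par\smallskip

The Weyl algebra is of this form, with variables $Q_1,\dots,Q_n,P_1,\dots,P_n$. This proves Theorem \ref{main}. The algebras in (iii) are also of this form. Indeed, a solvable real Lie algebra has a basis $x_1,\dots,x_r$ such that the span of $x_1,\dots,x_{j-1}$ is an ideal in the span of $x_1,\dots,x_j$ for each $j$. Take $t_j=\sqrt{-1}\,x_j$. \par\smallskip

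For (i), use the filtration by order. It is $*$-stable, since it is defined by commutators with functions. Its associated graded algebra is the algebra of functions on $T^*X$. Applying the involution to the commutator of a first order operator with a function shows that the induced involution sends a vector field $v$ to $-\bar v$. Thus the real points are the purely imaginary covectors at real points of $X$. They are Zariski dense, because $X$ is smooth, irreducible, and has a real point.

Let $A_0$ be the algebra of regular functions on $X$; its elements act locally nilpotently by commutators. Let $x_1,\dots,x_r$ be a transcendence basis of $L=\Frac(A_0)$ consisting of real functions. In the localized algebra, choose a first order operator $t_j$ with symbol $\sqrt{-1}\,\partial/\partial x_j$. Replacing $t_j$ by $(t_j+t_j^*)/2$, we may assume that it is self-adjoint. Then $[t_j,L]\subset L$ and $[t_j,t_k]\in L$, and the ordered monomials in the $t_j$ form a basis over $L$. So Hypothesis \ref{solvable} holds. \qed

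\subsection{Proof of Corollary \ref{orth}}

Put $A=\mathbf A_n(\CC)$. The conditions imposed on $(u_{ij})$ are $*$-polynomial relations, and they force $\|u_{ij}\|\le1$. So there is a universal unital $C^*$-algebra $C_u$ generated by the entries of such a matrix. It comes with a $*$-homomorphism $\rho:A\to A\otimes C_u$.

The map $(\rho\otimes\id)\rho$ shows that the matrix $\big(\sum_k u_{ik}\otimes u_{kj}\big)$ satisfies the same relations. Hence $C_u$ has a coproduct. The matrix $u$ is unitary and equal to its entrywise adjoint, so $(C_u,u)$ is a compact matrix quantum group \cite{Wo}. The $*$-algebra $K$ generated by the $u_{ij}$ is its Hopf $*$-algebra, and $\rho$ is an action. This action is inner faithful because the $a_i$ are linearly independent. By Theorem \ref{main}, $K$ is commutative. \qed

\subsection{The role of compactness}

We close with a noncommutative cosemisimple Hopf algebra which coacts inner faithfully on a Weyl algebra. It is a unipotent cocycle twist of the kind studied in \cite{EG}.

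\begin{example}\label{twist}
Present $A=\mathbf A_2(\CC)$ by generators $x_1,x_2,y_1,y_2$, with $[y_i,x_j]=\delta_{ij}$ and $[x_1,x_2]=[y_1,y_2]=0$. Let $V$ be their span, so that $\mathrm{Sp}(V)$ acts on $A$. Let $\xi_i\in\mathfrak{sp}(V)$ send $y_i$ to $x_i$ and kill the other three generators. The elements $\xi_1,\xi_2$ are nilpotent and commute. So $J=\exp(\xi_1\otimes\xi_2)$ defines a Hopf $2$-cocycle on the coordinate ring of $\mathrm{Sp}(V)$.

Let $A_J$ be the space $A$ with the product obtained by applying $J$ to $a\otimes b$ before multiplying. It is a comodule algebra over the corresponding twist $K_J$ of the coordinate ring. The Hopf algebra $K_J$ is cosemisimple, as its coalgebra structure is unchanged. The coaction is inner faithful, as every irreducible representation of $\mathrm{Sp}(V)$ occurs in a tensor power of $V$.

The algebra $A_J$ is generated by $V$. Its generators satisfy the relations above, except that $[y_1,y_2]=x_1x_2$. Replacing $y_2$ by $y_2-x_1^2x_2/2$ restores the Weyl relations. Since $A$ is simple, $A_J\cong A$.

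If $K_J$ were commutative, the flip of $V\otimes V$ would be a comodule map. Then $\xi_1\otimes\xi_2-\xi_2\otimes\xi_1$ would commute with $\mathrm{Sp}(V)$ on $V\otimes V$. This operator is nonzero and has nonzero weight for the diagonal torus. Hence $K_J$ is noncommutative.
\end{example}

\begin{thebibliography}{EGMW}

\bibitem[CEW1]{CEW1} J. Cuadra, P. Etingof, and C. Walton, Semisimple Hopf actions on Weyl algebras, {\it Adv. Math.} 282 (2015), 47--55.

\bibitem[CEW2]{CEW2} J. Cuadra, P. Etingof, and C. Walton, Finite dimensional Hopf actions on Weyl algebras, {\it Adv. Math.} 302 (2016), 25--39.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, On cotriangular Hopf algebras, {\it Amer. J. Math.} 123 (2001), 699--713.

\bibitem[EGMW]{EGMW} P. Etingof, D. Goswami, A. Mandal, and C. Walton, Hopf coactions on commutative algebras generated by a quadratically independent comodule, {\it Comm. Algebra} 45 (2017), 3410--3412.

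\bibitem[EW]{EW2} P. Etingof and C. Walton, Finite dimensional Hopf actions on algebraic quantizations, {\it Algebra Number Theory} 10 (2016), 2287--2310.

\bibitem[Go]{Go} D. Goswami, Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds, {\it Adv. Math.} 369 (2020), 107181.

\bibitem[GJ]{GJ} D. Goswami and S. Joardar, Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds, {\it Geom. Funct. Anal.} 28 (2018), 146--178.

\bibitem[Kl]{Kl} D. C. Kleinecke, On operator commutators, {\it Proc. Amer. Math. Soc.} 8 (1957), 535--536.

\bibitem[LVD]{LVD} M. B. Landstad and A. Van Daele, Compact and discrete subgroups of algebraic quantum groups I, arXiv:math/0702458.

\bibitem[LP]{LP} C. Lomp and D. Pansera, A note on a paper by Cuadra, Etingof and Walton, arXiv:1506.07766.

\bibitem[Ma]{Ma} S. MacLane, A construction for absolute values in polynomial rings, {\it Trans. Amer. Math. Soc.} 40 (1936), 363--395.

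\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, {\it Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, {\it Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[Vu]{Vu} L. Vuk\v si\'c, Valuations and orderings on the real Weyl algebra, arXiv:2205.06527.

\bibitem[Wa]{Wa} S. Wang, Quantum symmetry groups of finite spaces, {\it Comm. Math. Phys.} 195 (1998), 195--211.

\bibitem[Wo]{Wo} S. L. Woronowicz, Compact matrix pseudogroups, {\it Comm. Math. Phys.} 111 (1987), 613--665.

\end{thebibliography}

\end{document}
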